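\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\MP}{\bar M_{\rm Pl}}
\newcommand{\rep}[1]{\mathbf{#1}}

\title{Planck-Scale Unification in Gauge-Higgs GUT\\ without Large Brane Kinetic Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The warped SU(6) gauge-Higgs grand unified theory was recently found to accommodate the measured gauge couplings if its Planck-brane kinetic terms differ by $\Delta\lambda\approx1.2$--$1.4$, about two hundred times their naive size. We show that one-loop unification at the Planck scale can be achieved with $\Delta\lambda=0$. We first derive the non-universal Kaluza--Klein thresholds in closed form, for any number of fermions with arbitrary bulk and brane masses. For the minimal fermion content they imply a sum rule that is independent of these masses. At a curvature $k=2.4\times10^{18}\GeV$ it gives the sharp bound $\Delta\lambda\geq0.63$, and it permits $\Delta\lambda=0$ only for $k\lesssim5\times10^{15}\GeV$.

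The obstruction disappears when the leptons have bulk multiplets of their own. Two flavor-universal bulk masses then solve the unification conditions, and the solution makes the three right-handed charged leptons composite. We give explicit examples from $k=10^{18}\GeV$ to $1.2\times10^{19}\GeV$. They have no intermediate scale, conserve baryon number, reproduce the charged-fermion masses and quark mixing at tree level, and keep all new charged fermions above $2\TeV$.
\end{abstract}

\section{Introduction}

The main quantitative test of a grand unified theory (GUT)~\cite{GG} is whether it accounts for the differences between the three gauge couplings of the Standard Model (SM). In a warped extra dimension~\cite{RS} these differences are logarithmic in the Planck scale even if the new gauge bosons have TeV masses~\cite{Pomarol}. The test can therefore be applied to gauge-Higgs GUTs (GHGUTs), in which the Higgs doublet is part of the unified 5D gauge field. An economical example has an SU(6) bulk symmetry and one $\rep{20}$, $\rep{15}$, $\rep6$ and $\rep1$ of fermions per generation~\cite{SU6a,SU6b}.

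Angelescu, Bally, Goertz and Weber~\cite{ABGW} studied unification in this model with Planck-brane correlators~\cite{GR}. They found that the kinetic terms $\lambda_a$ of the three SM gauge fields on the Planck brane must differ by $1.2$--$1.4$. Naive dimensional analysis (NDA) suggests $\lambda_a\sim1/16\pi^2$. Since the measured values of $1/g_a^2$ lie between $0.7$ and $4.7$, a substantial part of their splitting is then supplied by GUT-breaking input parameters.

Several tools and ideas for going further are available. One-loop zero-mode couplings were computed in~\cite{CCT,CK}. Choi and Kim~\cite{CK} treated all orbifold parities, and Choi, Kim and Shin~\cite{CKS} expressed the thresholds with mass mixing through spectral functions. On the 4D side, Agashe, Contino and Sundrum~\cite{ACS} showed that a composite right-handed top gives precise unification near $10^{15}\GeV$, and Ref.~\cite{FSV} built models on this mechanism. That scale is too low for a GUT broken at the Planck scale, and the corresponding assignment in~\cite{ABGW} still needs $\Delta\lambda\approx1.2$. It is also known that the SU(2) and SU(3) couplings of the SM cross much higher, so that modifying hypercharge alone can give unification~\cite{BJLL}. Separate bulk multiplets for quarks and leptons have been used to stabilize the proton~\cite{AS}, and composite right-handed leptons have been considered in flavor physics~\cite{Redi,CG}.

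Here we obtain three results, all at one loop.
\begin{enumerate}
\item With the spectral method of~\cite{CK,CKS}, we reduce the fermionic threshold for arbitrary masses on both branes to the zero-mode normalizations and the angles between two subspaces, Eq.~\eqref{eq:Y}.
\item In the minimal model one combination of the couplings is independent of all fermion masses, Eq.~\eqref{eq:sumrule}. This determines the smallest possible $\Delta\lambda$ at the Planck scale.
\item With an additional $\rep{15}$ and $\rep6$ per generation, the couplings unify at the Planck scale with $\Delta\lambda=0$ (Table~\ref{tab:bench}). The reason is that three composite right-handed leptons supply almost exactly the shift of the hypercharge coupling that is needed. We are not aware of an earlier use of this mechanism.
\end{enumerate}

Section~\ref{sec:models} defines the two models and Section~\ref{sec:5D} the quantity to be computed. The thresholds are derived in Section~\ref{sec:derivation} and matched to data in Section~\ref{sec:matching}. Section~\ref{sec:application} contains the results on unification and their limitations, and Section~\ref{sec:conclusions} concludes. The appendices give the calculations of the spectral function, the Yukawa couplings and the mass bounds.

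\section{Warped Space and Two SU(6) Models}\label{sec:models}

We use the metric $ds^2=(kz)^{-2}(dx^2-dz^2)$, with the UV brane at $z=1/k$ and the IR brane at $z=1/T$, and write
\begin{equation}
\omega=\ln\frac kT,\qquad
f_c^2=\frac{1-2c}{1-e^{-(1-2c)\omega}},\qquad
Z(c)=k\int dz\,(kz)^{-2c}=\frac{e^{(1-2c)\omega}-1}{1-2c}.
\end{equation}
The gauge sector is that of the $G_{\rm SM}^{\rm(UV)}$ model of~\cite{SU6b,ABGW}. Boundary conditions (BCs) break SU(6) to SU(5) on the IR brane and to $G_{\rm SM}$ on the UV brane. In the order (UV, IR), the SM gauge fields are $(+,+)$, the $X,Y$ bosons are $(-,+)$, and the remaining vectors are $(-,-)$. The fifth components of the last group contain the Higgs doublet $H$, a scalar leptoquark $S$ and a singlet.

A bulk fermion of mass $ck$ has left- and right-handed components $\chi$ and $\psi$, which we rescale so that their norm is $\int dz$. A $(+)$ BC sets $\psi=0$ and a $(-)$ BC sets $\chi=0$. We call a field type A if its IR BC is $(+)$ and type B if it is $(-)$. IR brane masses $M$ deform these conditions to
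\begin{equation}\label{eq:IRBC}
\chi_B=M\chi_A,\qquad \psi_A=-M^\dagger\psi_B\qquad\text{at }z=1/T .
\end{equation}
Every component of a $\rep{15}=\rep{10}\oplus\rep5$ is of type A. Every component of a $\rep{20}=\rep{10}\oplus\overline{\rep{10}}$ is of type B, and so is the $\rep5$ in a $\rep6$.

To specify the UV BCs, start from the SU(5)-symmetric \emph{reference} assignment in which all A fields are $(-,+)$ and all B fields are $(+,-)$. It has no zero modes. Each SM fermion is then obtained by flipping the UV BC of a single component, as listed in Table~\ref{tab:models}.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
& $q\,(\rep3,\rep2)_{1/6}$ & $u\,(\rep3,\rep1)_{2/3}$ & $d\,(\rep3,\rep1)_{-1/3}$ & $e^c\,(\rep1,\rep1)_{1}$ & $l^c\,(\rep1,\rep2)_{1/2}$\\
\midrule
minimal model & $\rep{15}$ & $\rep{20}$ & $\rep6$ & $\rep{15}$ & $\rep6$\\
split model & $\rep{15}$ & $\rep{20}$ & $\rep6$ & $\rep{15}'$ & $\rep6'$\\
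\bottomrule
\end{tabular}
\caption{The multiplet in which the UV BC is flipped, for each of the three generations.}
\label{tab:models}
\end{table}

The \emph{minimal model} is the one analyzed in~\cite{ABGW}. A mass matrix $M_u$ links the $\rep{10}$'s in the $\rep{15}$ and $\rep{20}$, and $M_d$ links the $\rep5$'s in the $\rep{15}$ and $\rep6$. The \emph{split model} has the same quark zero modes, but the leptons sit in new multiplets $\rep{15}'$ and $\rep6'$, whose $\rep5$'s are linked by $M_e$. We take $c_{15'}$ and $c_{6'}$ to be flavor universal. Dirac neutrino masses arise as in~\cite{SU6a}, from the singlet in the $\rep6'$ and the bulk $\rep1$. The singlet in the $\rep6$ is given $(+,-)$ BCs. Singlets do not enter the gauge couplings at one loop.

Both models conserve the baryon number of~\cite{SU6a}, which is one third of the number of color indices of an SU(6) tensor component. They also have the same anomaly structure. The flips add the anomaly of the SM fermions, which vanishes, to the UV brane. The reference assignment has equal and opposite SU(5)-symmetric anomalies on the two branes, which a bulk Chern--Simons term cancels. As in~\cite{ABGW}, we include no brane kinetic terms for fermions.

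\section{Gauge Couplings in 5D}\label{sec:5D}

Experiments measure the couplings of the gauge zero modes, which govern the Planck-brane correlator at momenta below $T$. We define $x_a=8\pi^2/g_a^2$ in the $\overline{\rm MS}$ scheme, with $g_1^2=\frac53g_Y^2$. At tree level
\begin{equation}
x_a=8\pi^2\Big(\frac{\omega}{g_*^2}+\lambda_{\rm IR}+\lambda_a\Big),\qquad g_*^2=g_5^2k .
\end{equation}
Only the UV terms $\lambda_a$ may depend on $a$. We renormalize them at the cutoff $\Lambda\geq k$, where the NDA estimate applies, and define
\begin{equation}
\Delta\lambda=\max_{a,b}|\lambda_a-\lambda_b| .
\end{equation}
As in~\cite{CK,ABGW}, brane kinetic terms are not inserted into loops. The symbol $\doteq$ means equality up to terms independent of $a$. These include the bulk divergence and all IR-brane counterterms. The Higgs vev changes the thresholds only at order $v^2/m_{\rm KK}^2$ and is neglected.

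A zero-mode background is constant in $z$ and does not mix Kaluza--Klein (KK) levels. Each level therefore gives an ordinary 4D threshold~\cite{WH}. In $4-2\epsilon$ dimensions, a tower of nonzero masses $m_n$ contributes
\begin{equation}
\delta x_a=\tfrac12\,\beta_a(\epsilon)\,\Gamma(\epsilon)\,(e^{\gamma_E}\Lambda^2)^\epsilon\,\zeta(\epsilon),\qquad \zeta(\epsilon)=\sum_n m_n^{-2\epsilon}.
\end{equation}
For Dynkin index $t_a$, a Dirac fermion has $\beta_a=\frac43t_a$. A massive real vector, including its ghosts and $A_5$ mode, has $\beta_a=-(\frac72+\frac\epsilon3)t_a$. Subtracting the pole leaves
\begin{equation}\label{eq:tower}
\delta x_a=\beta_a(0)\Big[\zeta(0)\ln\Lambda+\tfrac12\zeta'(0)\Big]+\tfrac12\beta_a'(0)\,\zeta(0).
\end{equation}
Both constants can be read off from $F(p)=\prod_n(1+p^2/m_n^2)$. For $\frac12<\epsilon<1$ one has $\zeta(\epsilon)=\frac{\sin\pi\epsilon}{\pi}\int_0^\infty dp\,p^{-2\epsilon}\partial_p\ln F$, and continuation to $\epsilon=0$ gives the standard relation~\cite{CK,KM}
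\begin{equation}\label{eq:asym}
\ln F(p)=\text{const}\times p+2\zeta(0)\ln p+\zeta'(0)+O(1/p),\qquad p\to\infty .
\end{equation}

\section{Derivation of the Thresholds}\label{sec:derivation}

\subsection{Fermion Fields}\label{sec:fermions}

Consider $N$ bulk fermions in one representation $\rho$ of $G_{\rm SM}$, with a Hermitian bulk mass matrix $c$. Any choice of parities and of Dirac masses on the two branes is described by two subspaces $V,W\subset\mathbb C^N$:
\begin{equation}\label{eq:VW}
\chi(1/k)\in V,\quad\psi(1/k)\in V^\perp,\qquad \chi(1/T)\in W,\quad\psi(1/T)\in W^\perp .
\end{equation}
Both $c$ and $W$ respect SU(5), whereas $V$ need not. Let $\hat W=e^{c\omega}W$, and let $P$ and $\hat P$ be the orthogonal projectors on $V$ and $\hat W$. The zero modes are $\chi=(kz)^{-c}v$ with $v\in V\cap\hat W$, and $\psi=(kz)^{c}w$ with $w\in V^\perp\cap\hat W^\perp$. Let $n$ be their total number. In orthonormal bases of the two intersections, their kinetic matrices are
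\begin{equation}
(Z_L)_{ij}=k\int dz\,v_i^\dagger(kz)^{-2c}v_j,\qquad (Z_R)_{ij}=k\int dz\,w_i^\dagger(kz)^{2c}w_j .
\end{equation}
Appendix~\ref{app:spectral} shows that $\zeta(0)=-n/2$ and $\zeta'(0)=n\ln k-Y-\ln(2^N\kappa)$, where $\kappa$ is independent of $V$ and
\begin{equation}\label{eq:Y}
Y=\ln\Big[\det Z_L\;\det Z_R\;\big|{\det}'(P-\hat P)\big|\Big].
\end{equation}
The prime omits zero eigenvalues. The last factor equals $\prod_j\sin^2\theta_j$, where the $\theta_j$ are the nonzero principal angles between $V$ and $\hat W$.

The term $\ln(2^N\kappa)$ is additive over SU(5) representations and is the same for all components of each, so it is universal. We insert the rest in \eqref{eq:tower} and add the running of the zero modes from $\Lambda$ to a low scale $Q$. This gives
\begin{equation}\label{eq:fermion}
\delta x_a(Q)\doteq\sum_\rho\frac23\,t_a(\rho)\Big[n_\rho\ln\frac kQ-Y_\rho\Big].
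\end{equation}

The reference assignment is SU(5) symmetric, so from now on we measure $Y$ relative to it. Suppose that some of the A fields are flipped. Appendix~\ref{app:spectral} shows that $Y$ is then $\ln\det\tilde Z$, where $\tilde Z$ is the kinetic matrix of the zero modes whose components $\chi_A(1/k)$ are unit vectors. By \eqref{eq:IRBC} these modes are $\chi_A=(kz)^{-c_A}$ and $\chi_B=(Tz)^{-c_B}Me^{-c_A\omega}$. Hence $\tilde Z$ is the block of
\begin{equation}\label{eq:Ztilde}
e^{(\frac12-c_A)\omega}\Big[f_{c_A}^{-2}+M^\dagger f_{c_B}^{-2}M\Big]e^{(\frac12-c_A)\omega}
\end{equation}
that belongs to the flipped fields. If B fields are flipped instead, replace $(c_A,c_B,M)$ by $(-c_B,-c_A,M^\dagger)$.

For a single field, $Y=\ln Z(c)$, in agreement with the low-momentum limit of Eq.~(48) of~\cite{CK}. The large logarithm in the bracket of \eqref{eq:fermion} is then $\omega$ for $c>\frac12$ and $2c\,\omega$ for $|c|<\frac12$. The first case agrees with~\cite{ABGW}. The second does not, since Ref.~\cite{ABGW} assigns no differential running to fields with $|c|<\frac12$. The term $2c\,\omega$ interpolates continuously between the two elementary limits $c=\pm\frac12$. It grows with $\ln(k/T)$, so it cannot be neglected as a matching correction at $T$.

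\subsection{Gauge Fields}

The $(-,-)$ fields fill complete SU(5) multiplets. The SU(5) adjoint would also be universal if all of its components were $(-,+)$. We therefore need only the difference between a $(+,+)$ and a $(-,+)$ tower, weighted by the adjoint indices $C_a=(0,2,3)$.

The solution of $z\partial_z(z^{-1}\partial_zh)=p^2h$ with $h=1$ and $h'=0$ on the IR brane is
\begin{equation}
h(z)=pz\big[K_0(p/T)I_1(pz)+I_0(p/T)K_1(pz)\big].
\end{equation}
At small $p$ one has $h(1/k)\to1$ and $h'(1/k)\to-p^2\omega/k$. Thus $F_{-+}=h(1/k)$ and $F_{++}=-kh'(1/k)/(p^2\omega)$. At large $p$ one has $h'/h\to-p$, so $F_{++}/F_{-+}\to k/(p\omega)$. By \eqref{eq:asym}, the two towers differ by $-\frac12$ in $\zeta(0)$ and by $\ln(k/\omega)$ in $\zeta'(0)$. Including the zero mode,
\begin{equation}\label{eq:gauge}
\delta x_a(Q)\doteq C_a\Big[-\frac{11}3\ln\frac\Lambda Q+\frac74\ln\frac{\Lambda\omega}k+\frac1{12}\Big]=-\frac{11}3C_a\ln\frac{M_U}Q,
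\end{equation}
where
\begin{equation}\label{eq:MU}
M_U=e^{-1/44}\,\Lambda^{23/44}\,(k/\omega)^{21/44}.
\end{equation}
The logarithms agree with~\cite{CK}, and the constant is that of the $\overline{\rm MS}$ scheme. For $\Lambda=k$ and $\omega\simeq33$, the effective unification scale is $M_U\simeq0.18\,k$.

\subsection{Summary of the Thresholds}

In both models the fermion zero modes fill complete SU(5) multiplets, so the terms $n_\rho\ln(k/Q)$ are universal. The scalars $H$ and $S$ form a $\rep5$ and contribute non-universally only below the leptoquark mass $m_S$. Altogether,
\begin{equation}\label{eq:master}
x_a(Q)\doteq8\pi^2\lambda_a-\frac{11}3C_a\ln\frac{M_U}Q+b_a^H\ln\frac{m_S}Q-\sum_{\rho=q,u,d,e,l}b_a^\rho\,Y_\rho ,
\end{equation}
with
\begin{equation}
\begin{aligned}
b^q&=(\tfrac1{15},1,\tfrac23), & b^u&=(\tfrac8{15},0,\tfrac13), & b^d&=(\tfrac2{15},0,\tfrac13),\\
b^e&=(\tfrac25,0,0), & b^l&=(\tfrac15,\tfrac13,0), & b^H&=(\tfrac1{10},\tfrac16,0).
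\end{aligned}
\end{equation}
No expansion in the brane masses or in $1/\omega$ has been made.

\section{Matching to the Measured Couplings}\label{sec:matching}

At $Q=m_t=173.34\GeV$ we use $g_Y=0.35830$, $g_2=0.64779$ and $g_3=1.1666$~\cite{Buttazzo}, which give
\begin{equation}
(x_1,x_2,x_3)=(369.018,\;188.157,\;58.016).
\end{equation}
We set $T=10\TeV$, as in~\cite{SU6a}, and $m_S=2\TeV$. Extra digits are kept only to make the arithmetic reproducible. From \eqref{eq:MU},
\begin{equation}\label{eq:L}
L\equiv\ln\frac{M_U}{m_t}=\omega-\frac{21}{44}\ln\omega+\frac{23}{44}\ln\frac\Lambda k+4.032 .
\end{equation}
One of the three equations \eqref{eq:master} fixes the universal constant. For the other two we take the combinations $3(x_2-x_3)$ and $\frac12(5x_1-3x_2-2x_3)$, the second of which is familiar from 4D threshold analyses~\cite{HMY}:
\begin{align}
Y_l-Y_d+Y_q-Y_u&=11L-389.20+24\pi^2(\lambda_2-\lambda_3),\label{eq:c1}\\
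Y_e-2Y_q+Y_u&=22L-582.29+4\pi^2(5\lambda_1-3\lambda_2-2\lambda_3).\label{eq:c2}
\end{align}
The leptoquark enters only \eqref{eq:c1}, through a term $\frac12\ln(m_S/m_t)=1.22$ included in the constant. Its precise mass is therefore unimportant.

\section{Application to the SU(6) Models}\label{sec:application}

\subsection{The Minimal Model}

In the minimal model the $q$ and $e^c$ towers have the same $c$, $V$ and $W$, and so do the $d$ and $l^c$ towers. Thus $Y_q=Y_e$ and $Y_d=Y_l$. All fermion parameters cancel in the sum of \eqref{eq:c1} and \eqref{eq:c2}, leaving
\begin{equation}\label{eq:sumrule}
5(\lambda_3-\lambda_1)+3(\lambda_3-\lambda_2)=\frac{33L-971.49}{4\pi^2}.
\end{equation}
This holds for all bulk masses and all $M_u,M_d$. UV brane masses do not help either. In the charged sector, the only one allowed by the BCs and baryon number links the two $(\bar{\rep3},\rep1)_{-2/3}$ components, and it acts as a shift of $Y_u$.

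The left-hand side of \eqref{eq:sumrule} is at most $8\Delta\lambda$, and $L$ increases with $\Lambda$. For $\Lambda\geq k$ we obtain
\begin{equation}\label{eq:bound}
\Delta\lambda\geq\begin{cases}0.63, & k=\MP=2.435\times10^{18}\GeV,\\ 0.79, & k=1.22\times10^{19}\GeV.\end{cases}
\end{equation}
The bound at $k=\Lambda=\MP$ is attained. Equality requires $\lambda_1=\lambda_2$, and \eqref{eq:c1} then gives $Y_u-Y_q=148.5$. By \eqref{eq:Yexplicit} below, with $c_{15}$ as in \eqref{eq:cs}, this is solved by a common value $c_{20}\simeq0.30$. The values of~\cite{ABGW} can thus be reduced by about a factor of two, but they stay a hundred times above the NDA estimate.

Conversely, $\Delta\lambda=0$ requires $L=29.44$. This means $k=5.2\times10^{15}\GeV$ for $\Lambda=k$, and a smaller $k$ otherwise. The remaining condition is $Y_u-Y_q=65.4$, which a common $c_{20}\simeq-0.05$ solves for $\Lambda=k$. This is a 5D counterpart of the scenario of~\cite{ACS}, with compositeness shared among the three up-type singlets.

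\subsection{The Split Model}

The split model has $Y_e=3\ln Z(c_{15'})$, which is unrelated to $Y_q$. For $\Delta\lambda=0$ the conditions become
\begin{equation}\label{eq:solve}
\begin{aligned}
Y_e&=22L-582.29+2Y_q-Y_u,\\
Y_l&=11L-389.20+Y_d+Y_u-Y_q .
\end{aligned}
\end{equation}
The function $Z(c)$ decreases strictly from $\infty$ to $0$, so the first equation determines $c_{15'}$. By \eqref{eq:Ztilde},
\begin{equation}
Y_l=\ln\det\Big[Z(-c_{6'})+e^{(1+2c_{6'})\omega}f_{-c_{15'}}^{-2}M_eM_e^\dagger\Big].
\end{equation}
This increases strictly from $-\infty$ to $\infty$ with $c_{6'}$, so the second equation determines $c_{6'}$. \emph{For every $k$, $\Lambda$, $M_e$ and set of quark parameters, exactly one pair $(c_{15'},c_{6'})$ gives unification with $\Delta\lambda=0$.}

The solution is useful only if it leaves no light charged states. For any tower in Table~\ref{tab:models}, Appendix~\ref{app:mass} proves that the lightest nonzero mass obeys
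\begin{equation}\label{eq:mass}
\frac T{m}\leq\frac1{\sqrt2}\max\big(\|f_{-c_A}^{-1}\|,\|f_{c_B}^{-1}\|\big)+\big\|f_{c_B}^{-1}Mf_{-c_A}^{-1}\big\| .
\end{equation}
The same bound holds for the reference towers. The critical states are the colored partners of $e^c$. For $c_{15'}\geq-\frac12$ and small $M_e$ they are heavier than about $T\sqrt{2/\omega}\simeq T/4$, while for smaller $c_{15'}$ they become exponentially light. This limits $Y_e$ to roughly
\begin{equation}\label{eq:Ymax}
3\ln Z(-\tfrac12)\simeq6\omega-3\ln2 .
\end{equation}

The data ask for just this amount. To see it, set every $Y_\rho$ except $Y_e$ to zero. The second equation of \eqref{eq:solve} gives $L=35.38$, that is $M_U=4\times10^{17}\GeV$ and $k=\Lambda=2.2\times10^{18}\GeV$. The first then requires $Y_e=196$, and \eqref{eq:Ymax} also equals $196$. Thus the non-abelian couplings select the reduced Planck mass, and hypercharge selects three fully composite right-handed leptons. The closeness of the agreement is accidental, since the neglected terms are of order ten.

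The leading term $6\omega$ also follows from the 4D counting of~\cite{ACS}. A composite $e^c$ is part of a massless composite $\rep{10}$. Its colored partners pair up with elementary fermions that form a $\overline{\rep{10}}$ with the singlet removed. Up to complete multiplets, each generation therefore subtracts two charged singlets from the running.

With the quark terms restored, $c_{15'}\geq-\frac12$ is equivalent to $Y_u-2Y_q\geq1.8$ at $k=\Lambda=\MP$, and to $Y_u-2Y_q\geq27$ at $k=\Lambda=1.22\times10^{19}\GeV$. Both hold if $t_R$ is sufficiently more composite than the third-generation doublet.

\subsection{Explicit Examples}

Appendix~\ref{app:yukawa} constructs brane masses that reproduce prescribed Yukawa matrices at tree level. For the observed ones it gives
\begin{equation}\label{eq:Yexplicit}
\begin{gathered}
Y_q=\sum_i\ln Z(c_{15,i})-\ln\Big(1-\frac{4y_t^2}{g_*^2f^2_{c_{20,3}}f^2_{-c_{20,3}}}\Big),\qquad Y_u=\sum_i\ln Z(-c_{20,i}),\\
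Y_d=\sum_i\ln Z(-c_{6,i}),\qquad Y_e=3\ln Z(c_{15'}),\qquad Y_l=3\ln Z(-c_{6'}).
\end{gathered}
\end{equation}
The omitted terms involve the lighter fermions and are below $10^{-3}$ in our examples. We take $y_t=0.77$ and the tree-level estimate $g_*=3.6\simeq g_2\sqrt\omega$ at the scale $T$. The quark bulk masses are chosen within the ranges called C1 in~\cite{ABGW}:
\begin{equation}\label{eq:cs}
c_{15}=(0.65,\,0.60,\,0.45),\quad c_{20}=(-0.70,\,-0.55,\,c_{20,3}),\quad c_6=-(0.65,\,0.60,\,0.60).
\end{equation}
Table~\ref{tab:bench} lists the solutions of \eqref{eq:solve}.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
& I & II & III\\
\midrule
$k$ [GeV] & $10^{18}$ & $2.435\times10^{18}$ & $1.22\times10^{19}$\\
$\Lambda/k$ & $5$ & $1$ & $1$\\
$c_{20,3}$ & $-0.2$ & $-0.2$ & $0.2$\\
\midrule
$\omega$ & $32.236$ & $33.126$ & $34.738$\\
$L$ & $35.452$ & $35.488$ & $37.077$\\
$Y_q$ & $8.54$ & $8.64$ & $8.80$\\
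$Y_u$ & $23.03$ & $23.57$ & $51.48$\\
$Y_d$ & $4.42$ & $4.42$ & $4.42$\\
$Y_e$ & $191.7$ & $192.1$ & $199.5$\\
$Y_l$ & $19.7$ & $20.5$ & $65.7$\\
\midrule
$c_{15'}$ & $-0.502$ & $-0.477$ & $-0.467$\\
$c_{6'}$ & $-0.428$ & $-0.425$ & $-0.192$\\
new charged fermions [TeV] & $>2.3$ & $>3.3$ & $>3.8$\\
\bottomrule
\end{tabular}
\caption{One-loop unification with $\Delta\lambda=0$ in the split model. The first block is input. The rest follows from Eqs.~\eqref{eq:L}, \eqref{eq:solve}, \eqref{eq:mass} and \eqref{eq:Yexplicit}.}
\label{tab:bench}
\end{table}

In column II, for instance,
\begin{equation}
\begin{aligned}
Y_q&=1.204+1.608+5.578+0.246, & Y_e&=198.44+17.27-23.57,\\
Y_u&=0.916+2.266+20.387, & Y_l&=1.17+4.42+23.57-8.64 .
\end{aligned}
\end{equation}
These require $\ln Z(c_{15'})=64.05$ and $\ln Z(-c_{6'})=6.84$, so that $1-2c_{15'}=1.954$ and $1+2c_{6'}=0.149$.

In all three examples the quark hierarchies come from localization, and no brane mass entry exceeds about $2$. The charged-lepton hierarchy resides in $M_e$, whose largest entry is about $0.01$ or less. The tree-level relation $y_e=y_d$ of the minimal model no longer holds.

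Equality of the $\lambda_a$ need not be exact. Terms with $|\lambda_a|\leq1/16\pi^2$ shift the required $Y_e$ and $Y_l$ by at most $2.5$ and $3$. This moves $c_{15'}$ and $c_{6'}$ by no more than about $0.02$.

\subsection{Phenomenology and Limitations}

The characteristic new states are three nearly degenerate families of vector-like quarks from the $\rep{15}'$. With only $M_{u,d,e}$ present, the quark and lepton multiplets carry separately conserved fermion numbers, and the lightest exotic state would be stable. Small IR masses linking $\rep{15}'$ to $\rep6$ and $\rep{15}$ to $\rep6'$ break this extra symmetry and preserve baryon number. By \eqref{eq:Ztilde}, they affect the $Y_\rho$ only at second order.

The size of lepton compositeness effects can be estimated as follows. Up to $1/\omega$ corrections, KK gauge exchange at zero momentum has the kernel $g_*^2\min(z,z')^2/2$. The Higgs and a fully composite lepton both have density $2T^2z$, and the average of the kernel is $g_*^2/6T^2$. Hypercharge exchange then gives a four-lepton coefficient $g_*^2/10T^2\simeq(9\TeV)^{-2}$. It also shifts the right-handed $Z$ coupling by $g_*^2v^2/40T^2\simeq2\times10^{-4}$, which is comparable to the LEP uncertainty. Both effects are flavor universal.

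Three limitations should be kept in mind. First, two SU(6)-symmetric bulk masses are fitted to two conditions, so $\alpha_s$ is not predicted. What is nontrivial is that the solution at the Planck scale is compatible with the bound \eqref{eq:mass}. Second, our calculation, like that of~\cite{ABGW}, is at one loop. The 5D expansion parameter of warped GUTs is not very small~\cite{ACS,FSV}, and higher orders are likely to exceed the NDA terms. The solution is nondegenerate, so moderate corrections displace it without removing it, but we have not computed them. Third, we have not minimized the scalar potential of the split model or performed a global flavor and collider fit. The values of $v$ and $m_S$ are inputs.

\section{Conclusions}\label{sec:conclusions}

We have computed the non-universal one-loop gauge couplings of warped SU(6) GHGUTs in closed form. The gauge sector enters through the single scale \eqref{eq:MU} and the fermions through the determinants \eqref{eq:Y}. For the minimal fermion content, the sum rule \eqref{eq:sumrule} shows that large brane kinetic terms are unavoidable at the Planck scale. Their smallest possible splitting at $k=\MP$ is $0.63$.

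Giving the leptons their own bulk multiplets reduces the required splitting from the values $1.2$--$1.4$ of~\cite{ABGW} to zero. The gauge sector, the quark zero modes and baryon number are unchanged, and no intermediate scale appears. Planck-scale unification is then tied to composite right-handed leptons and their colored partners, which can be sought in precision measurements and at future hadron colliders.

\appendix

\section{The Fermion Spectral Function}\label{app:spectral}

The KK masses are the nonzero singular values of $\mathcal Q=\partial_z+c/z$ with the BCs \eqref{eq:VW}. Equivalently, the system
\begin{equation}\label{eq:system}
\chi'=-\frac cz\chi+p\psi,\qquad \psi'=\frac cz\psi+p\chi
\end{equation}
has a solution satisfying \eqref{eq:VW} at $p=\pm im_n$. Take the $N\times N$ matrix solution with $\chi=P_W$ and $\psi=-(1-P_W)$ at $z=1/T$, where $P_W$ projects on $W$. Define
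\begin{equation}
D(p)=\det\big[(1-P)\chi-P\psi\big]_{z=1/k}.
\end{equation}
This function is entire and of exponential type. Since the boundary problem is self-adjoint, the orders of its zeros are the multiplicities of the modes. Reversing $p$ maps $(\chi,\psi)$ to $(\chi,-\psi)(2P_W-1)$, so $D$ has definite parity. Hadamard's theorem then gives $D=D_0\,p^nF(p)$.

\paragraph{Large momenta.}
The combinations $\xi=\chi-\psi$ and $\eta=\chi+\psi$ obey $\xi'=-p\xi-c\eta/z$ and $\eta'=p\eta-c\xi/z$, with $\xi(1/T)=1$. Let $\Delta z=1/T-1/k$. Integrating towards the UV brane gives $\xi(1/k)=e^{p\Delta z}[1+O(1/p)]$ and $\eta(1/k)=e^{p\Delta z}O(1/p)$. For every $V$ and $W$, therefore,
\begin{equation}
D(p)=2^{-N}e^{Np\Delta z}\,[1+O(1/p)].
\end{equation}
Comparison with \eqref{eq:asym} yields $\zeta(0)=-n/2$ and $\zeta'(0)=-\ln(2^ND_0)$.

\paragraph{Small momenta.}
At $p=0$ the UV values are $\chi=e^{c\omega}P_W$ and $\psi=-e^{-c\omega}(1-P_W)$. Their ranges are $\hat W$ and $\hat W^\perp$. Multiply the solution on the right by the inverse of
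\begin{equation}
U=e^{c\omega}P_W+e^{-c\omega}(1-P_W),\qquad\kappa\equiv|\det U| .
\end{equation}
The UV values at $p=0$ become $\chi=\hat P$ and $\psi=-(1-\hat P)$. Multiplying on the left by the reflection $1-2P$, we find
\begin{equation}
|D|=\kappa\,|\det\mathcal A|,\qquad\mathcal A(p)=\big[(1-P)\chi+P\psi\big]_{z=1/k},\qquad\mathcal A(0)=\hat P-P .
\end{equation}
The kernel of the Hermitian matrix $\hat P-P$ is $(V\cap\hat W)\oplus(V^\perp\cap\hat W^\perp)$. To leading order, $\det\mathcal A$ is ${\det}'(\hat P-P)$ times the determinant of the $O(p)$ block of $\mathcal A$ on this kernel.

For zero modes $\chi_0$ and $\psi_0$, Eq.~\eqref{eq:system} implies
\begin{equation}\label{eq:wronski}
(\chi_0^\dagger\psi)'=p\,\chi_0^\dagger\chi,\qquad(\psi_0^\dagger\chi)'=p\,\psi_0^\dagger\psi .
\end{equation}
Both $\chi_0^\dagger\psi$ and $\psi_0^\dagger\chi$ vanish on the IR brane. Integration gives
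\begin{equation}
v_i^\dagger\mathcal Av_j=-\frac pk(Z_L)_{ij}+O(p^2),\qquad w_i^\dagger\mathcal Aw_j=\frac pk(Z_R)_{ij}+O(p^2).
\end{equation}
The mixed entries are $O(p^2)$, because $\chi w_j$ and $\psi v_j$ vanish at $p=0$. Hence $D_0=\kappa\,k^{-n}e^{Y}$, with $Y$ as in \eqref{eq:Y}.

\paragraph{Flipped boundary conditions.}
For the reference assignment, the matrix in $D$ has rows $(\chi_A,-\psi_B)$ and is invertible near $p=0$. Choose the basis of solutions in which it is the identity. Flipping some A fields replaces their rows $\chi_A$ by $-\psi_A$. The ratio $D/D_{\rm ref}$ is thus the principal minor of $-\psi_A(1/k)$ on the flipped fields. The corresponding columns have $\psi_B(1/k)=0$ and unit vectors for $\chi_A(1/k)$. The first identity in \eqref{eq:wronski} shows that this block is $(p/k)\tilde Z+O(p^2)$. Therefore $Y-Y_{\rm ref}=\ln\det\tilde Z$. The second identity gives the same result for flipped B fields.

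\section{Yukawa Couplings}\label{app:yukawa}

Within one bulk multiplet, the product of a left- and a right-handed zero-mode profile is constant in $z$. Without brane masses the Yukawa coupling is $\frac12g_*f_cf_{-c}$~\cite{SU6a}. With the profiles of Section~\ref{sec:fermions} this becomes, up to signs,
\begin{equation}
y_u=\frac{g_*}2f_{-c_{20}}M_uG_q,\qquad y_d=\frac{g_*}2G_d^\dagger M_dG_q .
\end{equation}
The matrices $G_q$ and $G_d$ normalize the zero modes:
\begin{equation}
G_q^\dagger\big(f_{c_{15}}^{-2}+M_u^\dagger f_{c_{20}}^{-2}M_u\big)G_q=1,\qquad
G_d^\dagger\big(f_{-c_6}^{-2}+M_df_{-c_{15}}^{-2}M_d^\dagger\big)G_d=1 .
\end{equation}
Prescribe a diagonal $y_u$, and let $y_d$ be the diagonal matrix of down-type couplings times $V_{\rm CKM}^\dagger$. Define, in this order,
\begin{align}
r_q&=\frac{4y_u^2}{g_*^2f_{c_{20}}^2f_{-c_{20}}^2}, & G_q&=f_{c_{15}}\sqrt{1-r_q}, & M_u&=\frac2{g_*}f_{-c_{20}}^{-1}y_uG_q^{-1},\\
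r_d&=\frac4{g_*^2}\,y_dG_q^{-2}f_{-c_{15}}^{-2}y_d^\dagger, & G_d&=f_{-c_6}\sqrt{1-r_d}, & M_d&=\frac2{g_*}(G_d^\dagger)^{-1}y_dG_q^{-1}.
\end{align}
Substitution shows that all four equations hold, provided $r_q,r_d<1$. Equation~\eqref{eq:Ztilde} then gives
\begin{equation}
Y_q=\sum_i\ln Z(c_{15,i})-\ln\det(1-r_q),\qquad Y_d=\sum_i\ln Z(-c_{6,i})-\ln\det(1-r_d).
\end{equation}
The leptons of the split model follow the down-quark formulas, with $(y_d,G_q,c_{15},c_6)$ replaced by $(y_e,f_{c_{15'}},c_{15'},c_{6'})$.

At the scale $T$ we use the rounded eigenvalues $(5.5\times10^{-6},\,2.8\times10^{-3},\,0.77)$ for up-type quarks, $(1.2\times10^{-5},\,2.4\times10^{-4},\,0.012)$ for down-type quarks, and $y_\tau=0.010$. In the examples of Table~\ref{tab:bench} the top entry of $r_q$ is $0.218$. All other eigenvalues of the $r$ matrices are below $10^{-3}$, which gives \eqref{eq:Yexplicit}.

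\section{Lower Bound on the Fermion Resonances}\label{app:mass}

For the reference BCs, the equation $\mathcal Q\chi=\phi$ has the solution
\begin{equation}
\begin{aligned}
\chi_A(z)&=\int_{1/k}^zdz'\,(z'/z)^{c_A}\phi_A(z'),\\
\chi_B(z)&=-\int_z^{1/T}dz'\,(z'/z)^{c_B}\phi_B(z')+(Tz)^{-c_B}M\int_{1/k}^{1/T}dz'\,(Tz')^{c_A}\phi_A(z').
\end{aligned}
\end{equation}
The lightest mass is $1/\|\mathcal Q^{-1}\|$. For an eigenvalue $c$ of $c_A$, the squared Hilbert--Schmidt norm of the first operator is
\begin{equation}
\int_{1/k}^{1/T}dz\;z\,\frac{1-(kz)^{-1-2c}}{1+2c}\;\leq\;\frac1{2T^2f_{-c}^2},
\end{equation}
because the fraction increases with $z$. The diagonal B operator obeys the same bound with $c\to-c_B$. The functions $\sqrt T f_c(Tz)^{-c}$ have unit norm, so the off-diagonal operator has norm $\|f_{c_B}^{-1}Mf_{-c_A}^{-1}\|/T$. The triangle inequality gives \eqref{eq:mass}.

Flipping B fields only shrinks the domain of $\mathcal Q$, and flipping A fields only shrinks that of $\mathcal Q^\dagger$. These two operators have the same nonzero singular values. The bound therefore also holds for the massive modes of the flipped towers.

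The quark and lepton sectors can be treated separately. In the quark sector of Table~\ref{tab:bench}, the two terms of \eqref{eq:mass} are below $0.92$ and $1.4$, so $m>4\TeV$. In the lepton sector they are $4.15+0.05$, $2.91+0.03$ and $2.60+0.02$ for columns I, II and III. This gives the last row of the table.

\begin{thebibliography}{99}
\bibitem{GG} H.~Georgi and S.~L.~Glashow, Phys.\ Rev.\ Lett.\ \textbf{32} (1974) 438.
\bibitem{RS} L.~Randall and R.~Sundrum, Phys.\ Rev.\ Lett.\ \textbf{83} (1999) 3370, hep-ph/9905221.
\bibitem{Pomarol} A.~Pomarol, \emph{Grand unified theories without the desert}, hep-ph/0005293.
\bibitem{SU6a} A.~Angelescu, A.~Bally, S.~Blasi and F.~Goertz, \emph{Minimal SU(6) gauge-Higgs grand unification}, arXiv:2104.07366.
\bibitem{SU6b} A.~Angelescu, A.~Bally, F.~Goertz and S.~Weber, \emph{SU(6) gauge-Higgs grand unification: minimal viable models and flavor}, arXiv:2208.13782.
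\bibitem{ABGW} A.~Angelescu, A.~Bally, F.~Goertz and S.~Weber, \emph{Gauge coupling unification in gauge-Higgs GUT: theory and phenomenology}, arXiv:2512.22094.
\bibitem{GR} W.~D.~Goldberger and I.~Z.~Rothstein, \emph{Effective field theory and unification in AdS backgrounds}, hep-th/0208060; \emph{Systematics of coupling flows in AdS backgrounds}, hep-ph/0303158.
\bibitem{CCT} R.~Contino, P.~Creminelli and E.~Trincherini, JHEP \textbf{10} (2002) 029, hep-th/0208002.
\bibitem{CK} K.~Choi and I.-W.~Kim, \emph{One loop gauge couplings in AdS$_5$}, hep-th/0208071.
\bibitem{CKS} K.~Choi, I.-W.~Kim and C.~S.~Shin, \emph{Gauge threshold corrections in warped geometry}, arXiv:1001.1473.
\bibitem{ACS} K.~Agashe, R.~Contino and R.~Sundrum, \emph{Top compositeness and precision unification}, hep-ph/0502222.
\bibitem{FSV} M.~Frigerio, J.~Serra and A.~Varagnolo, \emph{Composite GUTs: models and expectations at the LHC}, arXiv:1103.2997.
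\bibitem{BJLL} V.~Barger, J.~Jiang, P.~Langacker and T.~Li, \emph{Gauge coupling unification in the Standard Model}, hep-ph/0503226.
\bibitem{AS} K.~Agashe and G.~Servant, Phys.\ Rev.\ Lett.\ \textbf{93} (2004) 231805, hep-ph/0403143; JCAP \textbf{02} (2005) 002, hep-ph/0411254.
\bibitem{Redi} M.~Redi, \emph{Leptons in composite MFV}, arXiv:1306.1525.
\bibitem{CG} A.~Carmona and F.~Goertz, \emph{Lepton flavor and non-universality from minimal composite Higgs setups}, arXiv:1510.07658.
\bibitem{WH} S.~Weinberg, Phys.\ Lett.\ B \textbf{91} (1980) 51; L.~J.~Hall, Nucl.\ Phys.\ B \textbf{178} (1981) 75.
\bibitem{KM} K.~Kirsten and A.~J.~McKane, \emph{Functional determinants by contour integration methods}, math-ph/0305010.
\bibitem{Buttazzo} D.~Buttazzo et al., \emph{Investigating the near-criticality of the Higgs boson}, arXiv:1307.3536.
\bibitem{HMY} J.~Hisano, H.~Murayama and T.~Yanagida, Phys.\ Rev.\ Lett.\ \textbf{69} (1992) 1014.
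\end{thebibliography}

\end{document}
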